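\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Vhat}{\widehat{\mathcal{V}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{Ab}}
\renewcommand{\Pr}{\operatorname{Pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{Colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
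\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}

\begin{document}

\pagestyle{plain}
\title{Minimal model structures without tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every cofibrantly generated class of cofibrations on a locally presentable category belongs to a smallest Quillen model structure, which is combinatorial. More generally, the localizer generated by any set of arrows is the class of equivalences of a combinatorial model structure. This was known under Vop\v{e}nka's principle (Rosick\'y and Tholen) and for tractable cofibrations (Henry, who conjectured the general case). For suitable cardinals $\kappa$ we classify the $\kappa$-combinatorial model structures with given cofibrations by their restrictions to $\kappa$-presentable objects, and we show that the resulting bound on the presentability rank is sharp. Finally, we show that the theorem on localizers is false for accessible weak factorization systems, already on abelian groups.
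\end{abstract}

\tableofcontents

\section{Main results}

We use the vocabulary of S.~Henry \cite{henry}. A \emph{structured category} is a complete and cocomplete category $\Ccal$ with a weak factorization system, whose two classes are called \emph{cofibrations} and \emph{anodyne fibrations}. It is \emph{$\kappa$-combinatorial} if $\Ccal$ is locally $\kappa$-presentable and the cofibrations are generated by a set of arrows between $\kappa$-presentable objects. It is \emph{combinatorial} if this holds for some $\kappa$.

A \emph{model structure on $\Ccal$} will always be a Quillen model structure with the given cofibrations. It is determined by its class of (weak) equivalences, and we order model structures by inclusion of these classes. It is \emph{$\kappa$-combinatorial} if $\Ccal$ is, and if the trivial cofibrations are also generated by a set of arrows between $\kappa$-presentable objects.

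\begin{definition}\label{def:localizer}
A class $\Wcal$ of arrows of a structured category is a \emph{localizer} if:
\begin{enumerate}[label=(\arabic*)]
\item it has the $2$-out-of-$3$ property;
\item it contains the anodyne fibrations;
\item pushouts and transfinite composites of cofibrations in $\Wcal$ are again in $\Wcal$.
\end{enumerate}
We write $\Wcal(S)$ for the smallest localizer containing a set of arrows $S$. Localizers of this form are called \emph{small-generated}.
\end{definition}

The equivalences of any model structure form a localizer. Conversely, by a theorem of J.~Smith \cite[Theorem 1.7]{beke}, a localizer on a combinatorial structured category comes from a combinatorial model structure as soon as it satisfies the solution set condition. Rosick\'y and Tholen \cite{RT} observed that this condition is automatic under Vop\v{e}nka's principle.

Without large cardinals, Cisinski \cite{cisinski} showed that $\Wcal(S)$ comes from a model structure when the cofibrations are the monomorphisms of a topos. Olschok \cite{olschok} extended his method to categories in which all objects are cofibrant and a suitable cylinder functor exists. The most general result so far is due to Henry \cite[Theorem 1.4]{henry}. It assumes that $\Ccal$ is \emph{tractable}, meaning that the generating cofibrations can be chosen with cofibrant domains. Henry conjectured that this hypothesis is unnecessary, and the problem is also recorded as open in \cite{rosicky-remarks}. We solve it.

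\begin{theorem}\label{th:main}
Let $\Ccal$ be any combinatorial structured category. For every set of arrows $S$, the localizer $\Wcal(S)$ exists and is the class of equivalences of a combinatorial model structure on $\Ccal$. Conversely, the equivalences of a combinatorial model structure on $\Ccal$ form a small-generated localizer.
\end{theorem}

\begin{cor}
Every combinatorial structured category has a smallest model structure. It is combinatorial, and it is left-determined in the sense of \cite{RT}.
\end{cor}

This is the case $S=\emptyset$, and we call it the \emph{minimal} model structure. It also follows that the auxiliary set $J_0$ required in \cite[Theorem 1.6]{henry} always exists, and that the transfinite construction of $\Wcal(\emptyset)$ studied in \cite[Section 4]{rosicky-remarks} always stops.

Theorem \ref{th:main} is deduced from a more precise statement. We write $\Pr_\kappa\Ccal$ for the full subcategory of $\kappa$-presentable objects. A \emph{$\delta$-chain} is a functor defined on the ordinal $\delta$, with no continuity assumption.

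\begin{definition}\label{def:admissible}
A regular cardinal $\kappa$ is \emph{admissible} for $\Ccal$ if:
\begin{enumerate}[label=(A\arabic*)]
\item $\Ccal$ is $\kappa$-combinatorial;
\item every arrow of $\Pr_\kappa\Ccal$ factors within $\Pr_\kappa\Ccal$ as a cofibration followed by an anodyne fibration;
\item for some infinite regular $\lambda<\kappa$, anodyne fibrations are closed under colimits of $\lambda$-chains in the arrow category $\Ccal^\to$.
\end{enumerate}
A \emph{$\kappa$-localizer} is a class of arrows of $\Pr_\kappa\Ccal$ satisfying the three conditions of Definition \ref{def:localizer} inside $\Pr_\kappa\Ccal$, with transfinite composites restricted to lengths $<\kappa$.
\end{definition}

Condition (A3) holds whenever $\Ccal$ is $\lambda$-combinatorial for some $\lambda<\kappa$.

\begin{theorem}\label{th:classification}
Let $\kappa$ be admissible for $\Ccal$. Restricting the equivalences to $\Pr_\kappa\Ccal$ is a bijection from the $\kappa$-combinatorial model structures on $\Ccal$ to the $\kappa$-localizers. For the model structure corresponding to a $\kappa$-localizer $\Vcal$:
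\begin{enumerate}[label=(\roman*)]
\item the equivalences are the $\kappa$-filtered colimits in $\Ccal^\to$ of arrows of $\Vcal$;
\item the trivial cofibrations are generated by the cofibrations in $\Vcal$;
\item the equivalences form the smallest localizer containing $\Vcal$.
\end{enumerate}
In particular, if $S$ is a set of arrows of $\Pr_\kappa\Ccal$, then $\Wcal(S)$ defines a $\kappa$-combinatorial model structure.
\end{theorem}

The next theorem provides admissible cardinals and shows that the hypotheses are needed.

\begin{theorem}\label{th:bounds}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\Ccal$ be locally $\lambda$-presentable, with cofibrations generated by a set $I$ of arrows of $\Pr_\lambda\Ccal$. Let $\mu\geqslant\lambda$ be a cardinal with $\mu^{<\lambda}=\mu$, such that $I$ and the hom-sets of $\Pr_\lambda\Ccal$ have cardinality at most $\mu$. Then $\mu^+$ is admissible.
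\item If a regular cardinal $\kappa$ satisfies \textup{(A1)} and \textup{(A2)}, then $\kappa^+$ is admissible. So the minimal model structure is $\kappa^+$-combinatorial.
\item For every regular $\kappa$ there is a structured category satisfying \textup{(A1)} and \textup{(A2)} whose minimal model structure is not $\kappa$-combinatorial.
\item For every regular $\kappa$ there is an $\aleph_0$-combinatorial structured category whose minimal model structure is not $\kappa$-combinatorial.
\end{enumerate}
\end{theorem}

\begin{remark}
For tractable $\Ccal$ and uncountable $\kappa$, Henry obtains a $\kappa$-combinatorial structure from (A1) and (A2) alone \cite[Section 7]{henry}. By (ii) and (iii), the optimal bound without tractability is exactly one cardinal higher. The explicit cardinals given in \cite[Remark 7.3]{henry} also satisfy (A3), so for those there is no loss.
\end{remark}

It is natural to ask whether cofibrant generation can be weakened as well. A weak factorization system on a locally presentable category is \emph{accessible} if it has a functorial factorization given by an accessible functor \cite{rosicky-acc}. Theorem \ref{th:main} does not extend to this setting, whatever large cardinals are assumed.

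\begin{theorem}\label{th:accessible}
There is an accessible weak factorization system on the category of abelian groups, with all objects cofibrant, such that:
\begin{enumerate}[label=(\roman*)]
\item the smallest localizer exists and does not contain $0\to\mathbb{Q}$;
\item in any model structure with these cofibrations, every arrow is an equivalence.
\end{enumerate}
Hence the smallest localizer is not the class of equivalences of any model structure.
\end{theorem}

In this example a smallest model structure does exist, namely the trivial one, but it is not left-determined. We do not know whether every accessible weak factorization system has a smallest model structure in this purely order-theoretic sense.

\section{Overview of the proof}

The proof in \cite{henry} first builds a left semi-model structure and then upgrades it. Tractability is needed because the semi-model structure only controls lifting against cofibrations between cofibrant objects. Our proof does not use cofibrant objects or semi-model structures, and it does not depend on the results of \cite{henry}.

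We start, as Henry does, from the part $\Vcal$ of the localizer that lies in $\Pr_\kappa\Ccal$. We then define the equivalences directly, as the $\kappa$-filtered colimits of arrows of $\Vcal$. Barnea and Schlank \cite{BS} build model structures on ind-categories in this way when $\kappa=\aleph_0$. There the $2$-out-of-$3$ property is a hypothesis, which they verify under properness conditions. Low \cite{low} extends a model structure from $\Pr_\kappa\Ccal$ to $\Ccal$, but this requires both factorizations to exist in $\Pr_\kappa\Ccal$, and we have only one.

The key point is Lemma \ref{lem:chain}: under (A3), the axioms of a $\kappa$-localizer already force $\Vcal$ to be closed under colimits of $\lambda$-chains. A closure property of this kind is familiar once a model structure is known to exist \cite[Proposition 7.3]{dugger}; here we need it beforehand. It allows us to prove $2$-out-of-$3$ by a back-and-forth argument of length $\lambda$, of the type used for accessible categories in \cite{RR,low}. The remaining axioms follow from two known tools, the fat small object argument \cite{lurie,MRV} and Smith's factorization lemma \cite[Lemma 1.9]{beke}. We reprove both in the form that we need.

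Sections \ref{sec:chains}--\ref{sec:model} prove Theorems \ref{th:main} and \ref{th:classification} and the first half of Theorem \ref{th:bounds}. The counterexamples are in Sections \ref{sec:sharp} and \ref{sec:accessible}. Section \ref{sec:semi} shows that the analogous extra hypothesis in Henry's theorem on Spitzweck semi-model structures cannot be removed.

\section{Chains and admissible cardinals}\label{sec:chains}

\begin{notation}
When $\Ccal$ is locally $\kappa$-presentable and $\kappa$ is understood, we put $\Kcal=\Pr_\kappa\Ccal$. This category is essentially small and closed under $\kappa$-small colimits. The category $\Ccal^\to$ is locally $\kappa$-presentable, and its $\kappa$-presentable objects form $\Kcal^\to$. We refer to \cite{AR} for such facts. Note that in a $\kappa$-combinatorial structured category, anodyne fibrations are closed under $\kappa$-filtered colimits in $\Ccal^\to$, because the generating cofibrations lie in $\Kcal^\to$.

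For a $\delta$-chain $(X_\alpha)$ and $\alpha\leqslant\delta$ we write $X_{<\alpha}=\colim_{\beta<\alpha}X_\beta$, and similarly for chains of arrows. Thus $X_{<0}$ is initial, $X_{<\alpha+1}=X_\alpha$, and $\alpha\mapsto X_{<\alpha}$ is continuous.
\end{notation}

We will use the usual Reedy factorization of a chain.

\begin{construction}\label{cstr:reedy}
Assume (A1) and (A2). Let $\delta\leqslant\kappa$, and let $(f_\alpha\colon X_\alpha\to Y_\alpha)_{\alpha<\delta}$ be a chain in $\Kcal^\to$. We define by recursion a chain $(Z_\alpha)$ in $\Kcal$ and factorizations
\[ X_\alpha\xrightarrow{\ j_\alpha\ }Z_\alpha\xrightarrow{\ p_\alpha\ }Y_\alpha \]
of $f_\alpha$, natural in $\alpha$. At stage $\alpha$, the object $M_\alpha=X_\alpha\sqcup_{X_{<\alpha}}Z_{<\alpha}$ lies in $\Kcal$ since $\alpha<\kappa$. By (A2), the induced map $M_\alpha\to Y_\alpha$ factors in $\Kcal$ as a cofibration $l_\alpha\colon M_\alpha\to Z_\alpha$ followed by an anodyne fibration $p_\alpha$. This defines $j_\alpha$ and the transition maps into $Z_\alpha$. We have:
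\begin{enumerate}[label=(\alph*)]
\item for $\alpha<\delta$, the map $j_\alpha$ is a pushout of $j_{<\alpha}$ followed by $l_\alpha$;
\item for $\alpha\leqslant\delta$, the map $j_{<\alpha}$ is a transfinite composite, of length $\alpha$, of pushouts of the $l_\beta$ with $\beta<\alpha$.
\end{enumerate}
Point (a) holds by definition. For (b), put $P_\beta=X_{<\alpha}\sqcup_{X_{<\beta}}Z_{<\beta}$ for $\beta\leqslant\alpha$. This is a continuous chain from $X_{<\alpha}$ to $Z_{<\alpha}$, and it lies in $\Kcal$ if $\alpha<\kappa$. Its step $P_\beta\to P_{\beta+1}$ is the map
\[ X_{<\alpha}\sqcup_{X_\beta}M_\beta\longrightarrow X_{<\alpha}\sqcup_{X_\beta}Z_\beta, \]
which is a pushout of $l_\beta$.
\end{construction}

\begin{lemma}\label{lem:chain}
Let $\kappa$ be admissible, with $\lambda$ as in \textup{(A3)}. Every $\kappa$-localizer $\Vcal$ is closed in $\Kcal^\to$ under colimits of $\lambda$-chains and under retracts.
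\end{lemma}

\begin{proof}
Let $J$ be the class of cofibrations in $\Vcal$. Apply Construction \ref{cstr:reedy} to a $\lambda$-chain $(f_\alpha)$ of arrows of $\Vcal$. Each $j_\alpha$ is in $\Vcal$ by $2$-out-of-$3$.

We show by induction that $l_\alpha\in J$ for all $\alpha<\lambda$. If this holds below $\alpha$, then $j_{<\alpha}\in J$ by (b), so its pushout $X_\alpha\to M_\alpha$ is in $J$. By (a) and $2$-out-of-$3$, the cofibration $l_\alpha$ is in $\Vcal$.

Since $\lambda<\kappa$, point (b) now gives $j_{<\lambda}\in J$. By (A3), $p_{<\lambda}$ is an anodyne fibration, and it lies in $\Kcal$. So the colimit $f_{<\lambda}=p_{<\lambda}\,j_{<\lambda}$ is in $\Vcal$.

Finally, let $f$ be a retract of $v\in\Vcal$, and let $e\colon v\to v$ be the associated idempotent. Then $f$ is the colimit of the $\lambda$-chain with all terms equal to $v$ and with transition map $e$ for every $\alpha<\beta$. Hence $f\in\Vcal$.
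\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}(i)]
Conditions (A1) and (A3) are clear. Condition (A2) is a standard count; compare \cite[Section 4]{low}.

Let $X$ be $\mu^+$-presentable. Write it as the colimit of $\lambda$-presentable objects $X_d$ over a $\lambda$-directed poset $D$. As $\mu^{<\lambda}=\mu$, every subset of $D$ of size at most $\mu$ lies in a $\lambda$-directed subset $D'$ of size at most $\mu$. So $X$ is the $\mu^+$-directed colimit of the objects $\colim_{d\in D'}X_d$, and is therefore a retract of one of them. It follows that $|\Hom(A,X)|\leqslant\mu$ for every $\lambda$-presentable $A$.

Now apply the small object argument for $I$, with $\lambda$ steps, to an arrow of $\Pr_{\mu^+}\Ccal$. By induction, there are at most $\mu$ lifting problems at each step, and all the objects constructed are $\mu^+$-presentable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}(ii)]
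Condition (A1) for $\kappa^+$ is clear, and (A3) holds with $\lambda=\kappa$. To check (A2), let $f$ be an arrow of $\Pr_{\kappa^+}\Ccal$, and keep the notation $\Kcal=\Pr_\kappa\Ccal$.

We first recall why $f$ is the colimit of a $\kappa$-chain in $\Kcal^\to$. Call an object of $\Ccal^\to$ \emph{reachable} if it is the colimit of a diagram in $\Kcal^\to$ indexed by a graph of size at most $\kappa$. Exhausting the graph by $\kappa$-small subgraphs shows that a reachable object is the colimit of a $\kappa$-chain in $\Kcal^\to$. Now $f$ is a $\kappa^+$-directed colimit of reachable objects, so it is a retract of one of them, say $g=\colim_{\alpha<\kappa}g_\alpha$. Let $e$ be the associated idempotent of $g$. Each composite $g_\alpha\to g\xrightarrow{e}g$ factors through some map $e_\alpha\colon g_\alpha\to g_{\beta(\alpha)}$. Adding the edges $e_\alpha$ to the chain gives a diagram whose colimit is the coequalizer of $e$ and the identity, which is $f$. So $f$ is reachable.

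Apply Construction \ref{cstr:reedy} to a $\kappa$-chain with colimit $f$. Then $f=p_{<\kappa}\,j_{<\kappa}$. The map $j_{<\kappa}$ is a cofibration by (b), the map $p_{<\kappa}$ is a $\kappa$-filtered colimit of anodyne fibrations, and $Z_{<\kappa}$ is $\kappa^+$-presentable. Thus $\kappa^+$ is admissible. The last assertion of (ii) then follows from Theorem \ref{th:classification}, proved in Section \ref{sec:model}.
\end{proof}

\section{Cellular maps as filtered colimits}

A map is \emph{$J$-cellular} if it is a transfinite composite of pushouts of arrows of $J$. The following lemma is a form of the fat small object argument of Lurie \cite{lurie} and Makkai, Rosick\'y and Vok\v{r}\'inek \cite{MRV}. It is used in the same way in \cite{henry}.

\begin{lemma}\label{lem:fat}
Let $\Ccal$ be locally $\kappa$-presentable. Let $J$ be a class of arrows of $\Kcal$ that contains the isomorphisms and is closed under pushouts in $\Kcal$ and transfinite composites of length $<\kappa$. Then every $J$-cellular map is a $\kappa$-filtered colimit of arrows of $J$.
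\end{lemma}

\begin{proof}
Let $(X_\alpha)_{\alpha\leqslant\gamma}$ be a continuous chain in which $X_\alpha\to X_{\alpha+1}$ is the pushout of an arrow $A_\alpha\to B_\alpha$ of $J$ along a map $u_\alpha\colon A_\alpha\to X_\alpha$.

We consider functors $F\colon P\to\Kcal$, where $P$ is a poset in which each element has fewer than $\kappa$ predecessors. For a sieve (a downward closed subset) $U\subset P$, let $F(U)$ be the colimit of $F$ over $U$. The $\kappa$-small sieves form a $\kappa$-directed poset with union $P$. So $F(P)$ is the $\kappa$-filtered colimit of the corresponding objects $F(U)\in\Kcal$. We construct an increasing sequence of such posets $P_\alpha$, each a sieve in the later ones, and a functor $F$ with $F(P_\alpha)=X_\alpha$.

Write $X_0$ as the colimit of a diagram in $\Kcal$. Let $P_0$ be the poset of finite subgraphs of the indexing graph, and let $F$ send a subgraph to the colimit over it. Then $F(P_0)=X_0$.

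Given $P_\alpha$, choose a $\kappa$-small sieve $U_\alpha\subset P_\alpha$ and a factorization of $u_\alpha$ through $F(U_\alpha)$. Form $P_{\alpha+1}$ by adding one element $q_\alpha$ whose strict predecessors are the elements of $U_\alpha$, and put $F(q_\alpha)=F(U_\alpha)\sqcup_{A_\alpha}B_\alpha$. For every sieve $U\subset P_\alpha$ containing $U_\alpha$ we then have
\begin{equation}\label{eq:cell}
F(U\cup\{q_\alpha\})=F(U)\sqcup_{F(U_\alpha)}F(q_\alpha)=F(U)\sqcup_{A_\alpha}B_\alpha .
\end{equation}
In particular $F(P_{\alpha+1})=X_{\alpha+1}$. At limit ordinals we take unions.

Let $U$ be a $\kappa$-small sieve of $P_\gamma$. The objects $F(U\cap P_\alpha)$ form a continuous chain in $\Kcal$. By \eqref{eq:cell}, its steps are identities except for fewer than $\kappa$ of them, which are pushouts of arrows of $J$. Hence $F(U\cap P_0)\to F(U)$ is in $J$. The colimit of these arrows over all such $U$ is $X_0\to X_\gamma$.
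\end{proof}

\section{\texorpdfstring{Model structure from a $\kappa$-localizer}{Model structure from a kappa-localizer}}\label{sec:model}

\begin{assumptions}
In this section $\kappa$ is admissible for $\Ccal$, the cardinal $\lambda$ is as in (A3), and $\Vcal$ is a $\kappa$-localizer. We write $J$ for the essentially small class of cofibrations in $\Vcal$. A \emph{fibration} is a map with the right lifting property against $J$, and a \emph{$J$-cofibration} is a retract of a $J$-cellular map.

Let $\Vhat$ be the class of arrows $f$ of $\Ccal$ such that every morphism $a\to f$ in $\Ccal^\to$ with $a\in\Kcal^\to$ factors through an arrow of $\Vcal$.
\end{assumptions}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\Vhat$ is closed under retracts and $\kappa$-filtered colimits. It consists exactly of the $\kappa$-filtered colimits of arrows of $\Vcal$.
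\item $\Vhat\cap\Kcal^\to=\Vcal$.
\item $\Vhat$ contains the anodyne fibrations and the $J$-cofibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\Vcal\subset\Vhat$. The closure properties follow from the definition, as objects of $\Kcal^\to$ are $\kappa$-presentable. Let $f\in\Vhat$. The category $\Kcal^\to/f$ is $\kappa$-filtered, and $f$ is the colimit of its projection to $\Ccal^\to$. Each of its objects maps to an object of the full subcategory $\Vcal/f$. So this subcategory is $\kappa$-filtered and cofinal.

(ii) If $f\in\Vhat\cap\Kcal^\to$, the identity of $f$ factors through an arrow of $\Vcal$. So $f\in\Vcal$ by Lemma \ref{lem:chain}.

(iii) Let $p\colon X\to Y$ be an anodyne fibration, and consider a square from an arrow $a\colon A\to B$ of $\Kcal$ to $p$. Factor $a$ in $\Kcal$ as a cofibration $A\to A'$ followed by an anodyne fibration $q\colon A'\to B$. Lifting $A\to A'$ against $p$ gives a map $A'\to X$, which factors the square through $q\in\Vcal$. The claim about $J$-cofibrations follows from Lemma \ref{lem:fat} and (i).
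\end{proof}

\begin{prop}\label{prop:2of3}
$\Vhat$ has the $2$-out-of-$3$ property.
\end{prop}

\begin{proof}
Fix $X\xrightarrow{f}Y\xrightarrow{g}Z$. Let $\Dcal$ be the category of diagrams $T=(A\to B\to C)$ in $\Kcal$ equipped with a map to $(X\to Y\to Z)$. It has $\kappa$-small colimits, computed objectwise. For $h\in\{f,g,gf\}$, let $T_h$ be the edge of $T$ lying over $h$. Thus $T_f$, $T_g$ and $T_{gf}$ are the arrows $A\to B$, $B\to C$ and $A\to C$. We make two observations.

First, \emph{every morphism $a\to h$ with $a\in\Kcal^\to$ is of the form $T_h\to h$ for some $T\in\Dcal$}. Indeed, for $a\colon A\to B$ and $h=f,g,gf$, take respectively
\[ (A\to B= B),\qquad(\emptyset\to A\to B),\qquad(A= A\to B). \]

Second, \emph{if $h\in\Vhat$, then every $T\in\Dcal$ maps to some $T'\in\Dcal$ with $T'_h\in\Vcal$}. Indeed, factor $T_h\to h$ through an arrow $v\colon U\to U'$ of $\Vcal$. For $h=f,g,gf$, take for $T'$ respectively
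\[ (U\xrightarrow{v}U'\to U'\sqcup_BC),\qquad(A\to U\xrightarrow{v}U'),\qquad(U\to U\sqcup_AB\to U'), \]
with the induced maps.

Now write $\{f,g,gf\}=\{h_0,h_1,h_2\}$ and suppose that $h_0,h_1\in\Vhat$. Let $a\to h_2$ be a morphism with $a\in\Kcal^\to$, and choose $T\in\Dcal$ with $T_{h_2}=a$ by the first observation. We build a $\lambda$-chain $(T^\alpha)$ in $\Dcal$ under $T$. To obtain $T^\alpha$, apply the second observation to $T$ if $\alpha=0$ and to $\colim_{\beta<\alpha}T^\beta$ otherwise. Use $h_0$ when $\alpha$ is even and $h_1$ when $\alpha$ is odd.

Since $\lambda<\kappa$, the chain has a colimit $T^\infty$ in $\Dcal$. The even ordinals and the odd ordinals are cofinal subsets of $\lambda$ of order type $\lambda$. So both $T^\infty_{h_0}$ and $T^\infty_{h_1}$ are colimits of $\lambda$-chains in $\Vcal$, and they belong to $\Vcal$ by Lemma \ref{lem:chain}. By $2$-out-of-$3$ for $\Vcal$ we get $T^\infty_{h_2}\in\Vcal$. The morphism $a\to h_2$ factors through this arrow, so $h_2\in\Vhat$.
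\end{proof}

The next lemma is Smith's argument, carried out inside $\Kcal$.

\begin{lemma}\label{lem:smith}
A fibration that belongs to $\Vhat$ is an anodyne fibration.
\end{lemma}

\begin{proof}
Let $p\colon X\to Y$ be such a fibration. By (A1), it suffices to solve a lifting problem $i\to p$ where $i\colon A\to B$ is a cofibration in $\Kcal$. The square factors through an arrow $v\colon U\to U'$ of $\Vcal$. By (A2), factor $U\sqcup_AB\to U'$ in $\Kcal$ as a cofibration $U\sqcup_AB\to E$ followed by an anodyne fibration $E\to U'$. The composite $j\colon U\to E$ is a cofibration, and it lies in $\Vcal$ by $2$-out-of-$3$. Our square now factors as $i\to j\to p$ with $j\in J$. A diagonal filler $E\to X$ for $j\to p$, restricted to $B$, solves the original problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classification}]
By the small object argument, the $J$-cofibrations and the fibrations form a weak factorization system. The class $\Vhat$ is closed under retracts and has the $2$-out-of-$3$ property. By Lemmas \ref{lem:basic} and \ref{lem:smith}, the fibrations in $\Vhat$ are exactly the anodyne fibrations, and every $J$-cofibration is a cofibration in $\Vhat$.

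Let $f\in\Vhat$, and write $f=pj$ with $j$ a $J$-cellular map and $p$ a fibration. Then $p\in\Vhat$ by $2$-out-of-$3$, so $p$ is an anodyne fibration. This has two consequences. If $f$ is a cofibration, it lifts against $p$, so it is a retract of $j$ and hence a $J$-cofibration. Thus $\Vhat$ is the class of equivalences of a $\kappa$-combinatorial model structure satisfying (i) and (ii). Moreover, any localizer containing $\Vcal$ contains $j$ and $p$, hence $f$. This proves (iii).

By Lemma \ref{lem:basic}(ii), the restriction of $\Vhat$ to $\Kcal$ is $\Vcal$. Conversely, let $\Wcal$ be the class of equivalences of a $\kappa$-combinatorial model structure, with generating trivial cofibrations $J'\subset\Kcal^\to$. Then $\Vcal=\Wcal\cap\Kcal^\to$ is a $\kappa$-localizer, and $\Vhat\subset\Wcal$ by (iii). Every arrow of $\Wcal$ is a $J'$-cellular map followed by an anodyne fibration, and $J'\subset J$. So $\Wcal\subset\Vhat$, which establishes the bijection.

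Finally, let $S\subset\Kcal^\to$ be a set. Since $\Kcal$ is essentially small and $\kappa$-localizers are closed under isomorphism, we may form the intersection $\Vcal$ of all $\kappa$-localizers containing $S$. Any localizer containing $S$ restricts to a $\kappa$-localizer, so it contains $\Vcal$, and therefore contains $\Vhat$ by (iii). As $\Vhat$ is itself a localizer containing $S$, we have $\Wcal(S)=\Vhat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\Ccal$ is $\lambda$-combinatorial. Theorem \ref{th:bounds}(i) applies to $\mu=2^\nu$ for every sufficiently large $\nu$. So there is an admissible $\kappa$ such that $S$ consists of arrows of $\Pr_\kappa\Ccal$, and Theorem \ref{th:classification} gives the first claim. Conversely, take a combinatorial model structure with a set $J'$ of generating trivial cofibrations. Each equivalence is a $J'$-cellular map followed by an anodyne fibration, so the class of equivalences is $\Wcal(J')$.
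\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

Both remaining parts of Theorem \ref{th:bounds} come from one construction.

\begin{construction}\label{cstr:layers}
Let $\Ccal$ be a locally $\kappa$-presentable category whose objects are divided into \emph{low} and \emph{high} ones, with no arrow from a high object to a low one. Suppose that the low objects form a coreflective subcategory, with counit $Y^c\to Y$. In particular, colimits of low objects are low.

Declare every arrow to be a cofibration, except those from a low object to a high one. The anodyne fibrations are the isomorphisms, together with the arrows $f$ with low domain such that $f^c$ is invertible. An arrow $X\to Y$ is already a cofibration if $X$ is high, and it factors as $X\to Y^c\to Y$ if $X$ is low. If a cofibration maps to an anodyne fibration with low domain, then both its ends are low, so the square has a unique diagonal filler. Hence the two classes form an orthogonal factorization system.

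This structured category is $\kappa$-combinatorial. Indeed, let $I$ be the class of cofibrations in $\Kcal$. It contains the codiagonals of its members, so a map with the right lifting property against $I$ has unique lifts against $I$, and therefore against all colimits of arrows of $I$. Now write a cofibration $X\to Y$ as a $\kappa$-filtered colimit of arrows $X_d\to Y_d$ of $\Kcal$. If $Y$ is low, all of these are in $I$. If $X$ is high, some $X_d$ is high, so cofinally many of them are in $I$.

Let $\Ecal$ be the class of arrows $f\colon X\to Y$ such that $f^c$ is invertible. For such an $f$, both $X^c\to X$ and $X^c\to Y$ are anodyne fibrations, so every localizer contains $\Ecal$. Also, $\Ecal$ satisfies conditions (1) and (2) of Definition \ref{def:localizer}. So $\Ecal=\Wcal(\emptyset)$ as soon as $\Ecal$ satisfies (3).
\end{construction}

\begin{proof}[Proof of Theorem \ref{th:bounds}(iv)]
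Let $\Ccal$ be the product of the ordered sets $\{0,1\}$ and $[0,\kappa]$, with a new top element $\top$ adjoined. This is an algebraic lattice, that is, a locally finitely presentable poset. Its compact elements are $\top$ and the $(i,\alpha)$ with $\alpha$ zero or a successor. Call the elements $(0,\alpha)$ low, so that $(1,\alpha)^c=(0,\alpha)$ and $\top^c=(0,\kappa)$. Construction \ref{cstr:layers} makes $\Ccal$ an $\aleph_0$-combinatorial structured category.

The only non-identity cofibration in $\Ecal$ is $(1,\kappa)\to\top$, so $\Ecal$ satisfies (3) and $\Ecal=\Wcal(\emptyset)$. As $(1,\kappa)$ is not $\kappa$-presentable, the trivial cofibrations are not generated by arrows between $\kappa$-presentable objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}(iii)]
We define a category $\Ccal$. An object $X$ consists of a pointed set $(|X|,*)$, a \emph{level} $\ell_X\in\{-1\}\cup[0,\kappa+1]$, and an element $e_X\in|X|$, subject to
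\[ e_X\neq *\iff 0\leqslant\ell_X<\kappa . \]
There are no morphisms $X\to Y$ if $\ell_X>\ell_Y$. Otherwise a morphism is a pointed map that sends $e_X$ to $e_Y$ if $\ell_X=\ell_Y$, and to $*$ if $\ell_X<\ell_Y$.

\emph{Colimits.} Given a diagram $(X_d)$, let $\ell$ be the supremum of its levels (so $\ell=-1$ for the empty diagram). Take the colimit of the pointed sets $|X_d|$ and adjoin a new element $e$. Identify $e_{X_d}$ with $e$ if $\ell_{X_d}=\ell$, and with $*$ otherwise. If $\ell\notin[0,\kappa)$, also identify $e$ with $*$. Call the result $Q$. If $(Q,\ell,e)$ is an object of $\Ccal$, it is the colimit. Otherwise $0\leqslant\ell<\kappa$ and $e=*$. In that case no cocone has its vertex at level $\ell$, and the colimit is $(Q\sqcup\{e'\},\ell+1,e')$.

\emph{Presentability.} In a $\kappa$-filtered diagram, the levels either attain their supremum or are cofinal in $\kappa$. In both cases the colimit has level $\ell$ and underlying set $\colim|X_d|$. It follows that $X$ is $\kappa$-presentable if $|X|$ is $\kappa$-small and $\ell_X\neq\kappa$. Every object is a $\kappa$-filtered colimit of such objects. For $\ell_X\neq\kappa$, use the $\kappa$-small pointed subsets containing $e_X$. For $\ell_X=\kappa$, use the objects $(A\sqcup\{e\},\alpha,e)$, where $A\subset|X|$ is a $\kappa$-small pointed subset and $\alpha<\kappa$. So $\Ccal$ is locally $\kappa$-presentable. The objects just described are closed under retracts, so they are all the $\kappa$-presentable objects.

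\emph{The minimal model structure.} Call the objects of level $-1$ low, so that $Y^c=(|Y|,-1,*)$. Construction \ref{cstr:layers} gives a structured category satisfying (A1). It satisfies (A2) because $Y\mapsto Y^c$ preserves $\kappa$-presentable objects. The class $\Ecal$ consists of the bijective morphisms.

Let $X\to Y$ be a bijective cofibration that is not invertible. Then $0\leqslant\ell_X<\ell_Y$, and injectivity forces $e_X=*$. So $\ell_X=\kappa$ and $\ell_Y=\kappa+1$. The bijections from level $\kappa$ to level $\kappa+1$, together with the isomorphisms, are closed under pushouts and transfinite composites. Hence $\Ecal=\Wcal(\emptyset)$. The minimal model structure thus has non-invertible trivial cofibrations, but none between $\kappa$-presentable objects. So it is not $\kappa$-combinatorial.
\end{proof}

\section{Accessible weak factorization systems}\label{sec:accessible}

An abelian group is \emph{$\aleph_1$-free} if all its countable subgroups are free. Let $\Bcal\subset\Ab$ be the class of these groups. We use two classical results \cite[\S19]{fuchs}. The Baer--Specker theorem says that $\Z^{\mathbb N}\in\Bcal$. Pontryagin's criterion says that a countable torsion-free group is free if all its subgroups of finite rank are free.

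The class $\Bcal$ is closed under subgroups. It is closed under products, and hence under direct sums, because a countable subgroup of such a product embeds in $\Z^{\mathbb N}$. It is closed under $\aleph_1$-filtered colimits because countable groups are $\aleph_1$-presentable. So $\Bcal$ is reflective, and the reflection $\eta\colon X\to RX$ defines an endofunctor $R$ of $\Ab$ that preserves $\aleph_1$-filtered colimits.

The following construction is of the type studied by Beligiannis \cite{beligiannis}.

\begin{construction}
Call $f\colon X\to Y$ a cofibration if every map from $X$ to a group in $\Bcal$ extends along $f$. The anodyne fibrations are the split epimorphisms with kernel in $\Bcal$. Both classes are closed under retracts, and the first lifts against the second. Any $f$ factors as
\[ X\xrightarrow{(f,\eta)}Y\oplus RX\longrightarrow Y . \]
So we obtain an accessible weak factorization system on $\Ab$. Every object is cofibrant.
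\end{construction}

\begin{proof}[Proof of Theorem \ref{th:accessible}(i)]
Let $\Ab/\Bcal$ be the quotient of $\Ab$ by the ideal of maps that factor through a group in $\Bcal$. A group is zero in $\Ab/\Bcal$ exactly when it belongs to $\Bcal$. Let $\Wcal_0$ be the class of maps that become invertible in $\Ab/\Bcal$. It has the $2$-out-of-$3$ property, it contains the anodyne fibrations, and it does not contain $0\to\mathbb{Q}$.

We claim that the cofibrations in $\Wcal_0$ are the split monomorphisms with cokernel in $\Bcal$. These are clearly cofibrations in $\Wcal_0$. Conversely, let $f\colon X\to Y$ be a cofibration in $\Wcal_0$. There are maps $g\colon Y\to X$, $u\colon X\to B$ and $v\colon B\to X$ with $B\in\Bcal$ and $gf=1+vu$. Write $u=u'f$. Then $g-vu'$ is a retraction of $f$. So $f$ is an inclusion $X\to X\oplus K$, and $K$ is zero in $\Ab/\Bcal$. This proves the claim.

Such inclusions are closed under pushouts. They are closed under transfinite composites since $\Bcal$ is closed under direct sums. So $\Wcal_0$ is a localizer. They are also sections of anodyne fibrations, so they lie in every localizer. Every arrow of $\Wcal_0$ is such an inclusion followed by an anodyne fibration. Hence $\Wcal_0$ is the smallest localizer.
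\end{proof}

The obstruction to a model structure is the known fact that $\Bcal$ is not a precovering class \cite{BSt}. We need it in the following form. The proof is the tree module argument of \cite{ST,saroch}, which we recall for completeness.

\begin{lemma}\label{lem:tree}
Let $N$ be a countable torsion-free group, and let $\pi\colon P\to N$ be a homomorphism through which every map from a group in $\Bcal$ to $N$ lifts. Then $\pi$ has a section.
\end{lemma}

\begin{proof}
Write $N$ as an increasing union of finitely generated, hence free, subgroups $N_n$. Choose a strong limit cardinal $\mu\geqslant|P|$ of countable cofinality, so that $\mu^{\aleph_0}=2^\mu$. Let $\Theta$ and $\Omega$ be the sets of finite and of infinite sequences in $\mu$. They have cardinalities $\mu$ and $2^\mu$.

Let $L\subset\prod_{\tau\in\Theta}N_{\operatorname{length}(\tau)}$ be the group of those $y$ for which there is some $x\in\bigoplus_{b\in\Omega}N$ such that
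\[ y_\tau=\sum_{b\text{ extends }\tau}x_b\qquad\text{for all but finitely many }\tau . \]
As a subgroup of a product of free groups, $L$ is in $\Bcal$. The element $x$ is determined by $y$, since $x_b=y_{b|n}$ for large $n$. Every $x$ occurs: choose $n$ with all $x_b\in N_n$, define $y_\tau$ by the formula when $\tau$ has length at least $n$, and put $y_\tau=0$ otherwise. We thus get an exact sequence
\[ 0\to D\to L\to\bigoplus_{b\in\Omega}N\to0 , \]
where $D$ is the group of finitely supported $y$. In particular $|D|\leqslant\mu$.

For each subset $E\subset\Omega$, choose a lift $\psi_E\colon L\to P$ of the map $y\mapsto\sum_{b\in E}x_b$. There are $2^{2^\mu}$ subsets and at most $2^\mu$ maps $D\to P$. So $\psi_E$ and $\psi_{E'}$ agree on $D$ for some $E\neq E'$, and we may assume that there is some $b\in E\setminus E'$. The difference $\psi_E-\psi_{E'}$ induces a map $\bigoplus_\Omega N\to P$. Its restriction to the summand indexed by $b$ is a section of $\pi$.
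\end{proof}

\begin{proof}[Proof of Theorem \ref{th:accessible}(ii)]
Consider any model structure with these cofibrations, and call $X$ \emph{trivial} if $0\to X$ is an equivalence. It suffices to show that all groups are trivial. For $B\in\Bcal$, the map $0\to B$ is a trivial cofibration.

Let $N$ be countable and torsion-free. Factor $0\to N$ as a trivial cofibration $0\to P$ followed by a fibration $P\to N$. By Lemma \ref{lem:tree}, $N$ is a retract of $P$, so it is trivial. Suppose moreover that $\Hom(N,\Z)=0$. Then every map from $N$ to a group in $\Bcal$ vanishes, since its image is free. So $N\to0$ is a trivial cofibration, and so is its pushout $X\to X/u(N)$ along any map $u\colon N\to X$.

If $X\notin\Bcal$, there is a non-zero map $u$ of this kind. Indeed, if $X$ has torsion, it contains some $\Z/p$, and we take $N=\Z_{(p)}$. If $X$ is torsion-free, Pontryagin's criterion gives a non-free subgroup $N\subset X$ of finite rank, and we choose one of least rank. A non-zero map $N\to\Z$ would split off a copy of $\Z$ and leave a non-free subgroup of smaller rank. So $\Hom(N,\Z)=0$.

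Starting from any $X$, take such quotients repeatedly, passing to the colimit at limit stages. The kernels form a strictly increasing chain of subgroups of $X$, so the process stops. It yields a trivial cofibration from $X$ to a group in $\Bcal$. Hence $X$ is trivial.
\end{proof}

\section{Left semi-localizers}\label{sec:semi}

A \emph{left semi-localizer} \cite[Section 8]{henry} is defined like a localizer, except that condition (3) is only imposed on diagrams of cofibrant objects. Henry shows that a small-generated one comes from a combinatorial Spitzweck left semi-model structure if and only if a further condition on the cofibrations holds \cite[Theorem 8.5]{henry}. This condition is automatic in the tractable case. In view of Theorem \ref{th:main} one might expect it to hold always, but it does not.

We only need the following part of the definition used there. A Spitzweck left semi-model structure comes with a second weak factorization system (anodyne cofibrations, fibrations). Anodyne cofibrations with cofibrant domain are equivalences, and fibrations that are equivalences are anodyne fibrations. The example below is in the spirit of R.~Barton's example of a missing Bousfield localization \cite[Example 5.4]{henry-wms}.

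\begin{example}
Let $\Ccal$ be the five-element lattice with $0<a<b<1$ and $a<z<1$, where $b$ and $z$ are incomparable. Take $0\to z$ and $a\to b$ as generating cofibrations. The non-identity anodyne fibrations are $0\to a$ and $0\to b$, and the cofibrant objects are $0$, $z$ and $1$. So the smallest left semi-localizer consists of the identities and the three arrows $0\to a$, $0\to b$ and $a\to b$.

Suppose that it is the class of equivalences of a Spitzweck left semi-model structure. No element lies strictly between $a$ and $b$, so $a\to b$ is either a fibration or an anodyne cofibration. In the first case it would be an anodyne fibration, which it is not. In the second case its pushout $z\to1$ would be an anodyne cofibration with cofibrant domain, hence an equivalence, which it is not. So no such structure exists.
\end{example}

\end{document}
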